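\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cil}{\xrightarrow{\mathcal L}}
\newcommand{\cip}{\xrightarrow{p}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Efficient quasi-likelihood analysis for Student-L\'evy regression\\ without data thinning}
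\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear regression driven by a Student-$t$ L\'evy process and observed with step $1/n$ on $[0,T_n]$. The two-step method of Masuda, Mercuri and Uehara thins the data and restricts the growth of $T_n$. We remove both limitations. For every $T_n\to\infty$ we construct a jointly asymptotically normal estimator of the trend, the scale and the degrees of freedom. Its rates are $\sqrt{nT_n}$, $\sqrt{nT_n}$ and $\sqrt{T_n}$ for ergodic covariates, and it obeys tail bounds of Gaussian type. The covariates may also be non-ergodic, or may depend on the noise. For exogenous covariates the estimator is asymptotically efficient in all components. We also show that, outside the Cauchy case, the uncorrected Cauchy scale estimator has a centered normal limit if and only if $T_n(\log n)^2/n\to0$. The unit-time estimator of the degrees of freedom turns out to be rate-optimal but never efficient.
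\end{abstract}

\section{Introduction}

Let $\{(X_{t_j},Y_{t_j})\}_{j=0}^{N}$, with $h=1/n$, $t_j=jh$ and $N=[nT_n]\to\infty$, be observations from the model
\begin{equation}\label{model}
Y_t=X_t\cdot\mu+\sigma J_t .
\end{equation}
Here $X$ is an $(\mathcal F_t)$-adapted c\`adl\`ag process in $\R^q$, and $J$ is an $(\mathcal F_t)$-L\'evy process. The variable $J_1$ has density proportional to $(1+x^2)^{-(\nu+1)/2}$, hence characteristic function
\begin{equation}\label{cf}
\varphi_\nu(u)=\frac{2^{1-\nu/2}}{\Gamma(\nu/2)}|u|^{\nu/2}K_{\nu/2}(|u|).
\end{equation}
The parameter $\theta=(\mu,\sigma,\nu)$ has true value $\theta_0$ in a bounded convex open set $\Theta=\Theta_\mu\times\Theta_\sigma\times\Theta_\nu$ with $\overline\Theta\subset\R^q\times(0,\infty)^2$. We put $T=Nh$.

The density of $J_h$ is not explicit, but $J_h/h$ is approximately Cauchy. Masuda, Mercuri and Uehara \cite{MMU} therefore estimate $(\mu,\sigma)$ by the Cauchy quasi-maximum likelihood estimator (CQMLE) on a subinterval $[0,B_n]$. They then estimate $\nu$ by the Student likelihood of the unit-time residuals. Their Theorems 2.2, 3.1 and 3.2 give joint asymptotic normality at the rates $\sqrt{nB_n}$ and $\sqrt{T_n}$, with polynomial tail estimates, provided that
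\begin{equation}\label{old}
n^{\epsilon''}\lesssim B_n\lesssim n^{1-\epsilon'},\qquad T_n/(nB_n)\to0,\qquad B_n/T_n\to0
\end{equation}
for some $\epsilon',\epsilon''>0$. Thus the first step uses a vanishing fraction of the sample, and $T_n=o(n^{2-\epsilon'})$. The same method is implemented in \cite{MMU2}. Efficient estimation of $\nu$, and even the optimality of the rate $\sqrt{T_n}$, are left open in \cite{MMU}.

In this paper we remove all of \eqref{old} and answer both questions.
\begin{enumerate}
\item In Section \ref{sec:2} we apply the Cauchy quasi-likelihood to the whole sample. However fast $T$ grows, the misspecification only multiplies the scale by a deterministic factor $c_h(\nu_0)$. This gives the exact range of validity of the uncorrected CQMLE (Theorem \ref{thm:C}).
\item In Section \ref{sec:3} we estimate $\nu$ by applying the score of the L\'evy density to the high-frequency residuals, and then correct the scale. The resulting estimator is jointly asymptotically normal for every $T\to\infty$, with tail bounds (Theorem \ref{thm:joint}, our main result).
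\item For $X$ independent of $J$ this estimator is efficient (Theorem \ref{thm:LAN}). For non-random $X$, the requirements that $T\to\infty$ and that the maximal leverage vanish are both necessary for that theorem.
\end{enumerate}
The gain for $\nu$ can be large. The ratio of the asymptotic variance in \cite{MMU} to ours exceeds one for every $\nu_0$, equals $3/2$ at $\nu_0=1$, and tends to infinity with $\nu_0$ (Proposition \ref{prop:info}).

Fisher information and local asymptotic normality (LAN) for location and scale were studied in \cite{AJ,IKM}, and for Student-L\'evy processes with known $\nu$ in \cite{Massing}. The pattern of rates found here appears in \cite{KM} for the normal inverse Gaussian process, whose density is explicit. Our information for $\nu$ is the continuous-observation information of \cite{AkJ}. The stable quasi-likelihood and least-absolute-deviation methods of \cite{Mas19,KuM} cover more general dynamics, under conditions linking the step size to the sample size.

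Several ideas are borrowed. Exponential bounds for a penalized supremum of a contrast appear in \cite{Spo}, in the tradition of \cite{IH}; here such a bound replaces the large-deviation inequality of \cite{Yos} used in \cite{MMU}. For the M\"obius geometry of the Cauchy family see \cite{McC}. Exact centering of an approximate score is the device of \cite{BS}, and lagged regressors are classical instruments in econometrics.

Some restrictions remain.
\begin{itemize}
\item Efficiency is proved only for $X$ independent of $J$.
\item For random $X$, convergence of moments requires that a degenerate design be improbable. We deduce this from the assumptions of \cite{MMU} when $T$ grows at an arbitrary polynomial rate.
\item The values $X_{t_j}$ must be observed. We do not treat the Euler approximation of \cite[Section 3.3]{MMU}.
\end{itemize}

We write $\Delta_j\xi=\xi_{t_j}-\xi_{t_{j-1}}$, and sums over $j$ run from $1$ to $N$. Unless stated otherwise, $P$ and $E$ refer to $\theta_0$, while $E_\nu$ refers to $J$ with $\nu$ degrees of freedom. The positive constants $c,C$ may change from line to line; $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The standard Cauchy density is $\phi_1$.

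\section{Cauchy quasi-likelihood analysis on the whole sample}\label{sec:2}

\subsection{Construction and asymptotic results}

Put $y_j=\Delta_jY/h$, $x_j=\Delta_jX/h$ and $\epsilon_j=\Delta_jJ/h$. Let $c_h(\nu)$ be the unique $c>0$ such that
\begin{equation}\label{ch}
\Phi_h(c,\nu):=E_\nu\Big[\frac{c^2}{c^2+\epsilon_1^2}\Big]
=c\int_0^\infty e^{-cu}\varphi_\nu(u/h)^h\,du=\frac12 .
\end{equation}
With $\sigma_*=\sigma_0c_h(\nu_0)$ and $\eta_j=\epsilon_j/c_h(\nu_0)$, we have $y_j=\mu_0\cdot x_j+\sigma_*\eta_j$. By symmetry and \eqref{ch}, the Cauchy score is exactly centered at $\eta_j$:
\begin{equation}\label{psi}
\psi(y)=\begin{pmatrix}\psi_1(y)\\ \psi_2(y)\end{pmatrix}
:=\frac1{1+y^2}\begin{pmatrix}2y\\ y^2-1\end{pmatrix},\qquad E[\psi(\eta_j)]=0 .
\end{equation}

We use predictable regressors $w_j$ and symmetric positive definite norming matrices $R_n$, and write $\bar w_j=R_n^{-1}w_j$ and $\bar x_j=R_n^{-1}x_j$.

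\begin{assump}\label{A}
One of the following holds.
\begin{itemize}
\item[\rm(P)] Each $x_j$ is $\mathcal F_{t_{j-1}}$-measurable, and $w_j:=x_j$. The matrices $R_n$ are $\mathcal F_0$-measurable, and
\[
|R_n^{-1}|\cip0,\qquad \sum_j\bar w_j^{\otimes2}\cip I_q,\qquad \max_j|\bar w_j|\cip0 .
\]
\item[\rm(L)] We set $w_1:=0$, $w_j:=x_{j-1}$ for $j\ge2$, and $R_n:=(NS_0)^{1/2}$, where $S_0$ is non-random and positive definite. Further,
\[
\frac1N\sum_jw_j^{\otimes2}\cip S_0,\qquad \frac1N\sum_j|x_j-w_j|^2\cip0,
\]
and $\lim_{M\to\infty}\limsup_nP[N^{-1}\sum_j|w_j|^2I(|w_j|>M)>\varepsilon]=0$ for all $\varepsilon>0$.
\end{itemize}
\end{assump}

In case (L), $\Delta_jX$ and $\Delta_jJ$ may be dependent. For $a=(\mu,\sigma)$ define
\[
\HH_n(a;\mu')=\sum_j\log\Big\{\frac1\sigma\phi_1\Big(\frac{y_j-\mu'\cdot(x_j-w_j)-\mu\cdot w_j}{\sigma}\Big)\Big\}.
\]
Starting from any $\mu^{(0)}\in\Theta_\mu$, let $a^{(i)}=(\mu^{(i)},\sigma^{(i)})$ be any measurable maximizer of $\HH_n(\cdot\,;\mu^{(i-1)})$ over $\overline{\Theta_\mu\times\Theta_\sigma}$. Put
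\[
(\tilde\mu_n,\tilde\sigma_n)=a^{(i_n)},\qquad i_n=\lceil\log_2N\rceil .
\]
In case (P) the function $\HH_n$ does not depend on $\mu'$. No iteration is then needed, and we obtain the CQMLE of \cite{MMU} with $B_n=T_n$.

The tail bounds hold on events that involve only the covariates:
\begin{align*}
G_n(\kappa)&=\Big\{\tfrac12I_q\le\sum_j\bar w_j^{\otimes2}\le2I_q,\ \max_j|\bar w_j|\le\kappa\Big\},\\
G_n'(M)&=G_n(\kappa_0)\cap\Big\{\sum_j|\bar w_j|^2I(|w_j|>M)\le\tfrac14,\ \sum_j|\bar x_j-\bar w_j|^2\le\delta_M\Big\}.
\end{align*}
The constants $\kappa_0,\delta_M\in(0,1]$ are fixed in Section \ref{pf:C}. In case (P), $P[G_n(\kappa)]\to1$ for every $\kappa>0$. In case (L), $\lim_{M\to\infty}\liminf_nP[G_n'(M)]=1$. We say that random vectors $\xi_n$ have \emph{property} (T) if, for all $n\ge n_0$ and $r>0$,
\begin{align}
P[|\xi_n|>r,\ G_n(\kappa)]&\le C(1+\kappa^2r^2)^{-c/\kappa^2}&&(0<\kappa\le\kappa_0)&&\text{in case (P)},\label{TP}\\
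P[|\xi_n|>r,\ G_n'(M)]&\le Ce^{-cr^2}&&(M>0)&&\text{in case (L)}.\label{TL}
\end{align}
Here $c$ and $C$ depend only on $q$ and $\Theta$, and in \eqref{TL} also on $S_0$ and $M$. The index $n_0$ is uniform for $\theta_0$ in compact subsets of $\Theta$. The bound \eqref{TP} is Gaussian for $r\le1/\kappa$ and polynomial of order $2c/\kappa^2$ beyond. Property (T) implies tightness and is preserved by sums and constant multiples.

Let $W_j$ be the $(q+1)\times2$ block matrix $\diag(\bar w_j,N^{-1/2})$, and put
\[
\tilde u_n=\big(R_n(\tilde\mu_n-\mu_0),\sqrt N(\tilde\sigma_n-\sigma_*)\big),\qquad
\Delta_{a,n}=\frac1{\sigma_0}\sum_jW_j\psi(\eta_j).
\]

\begin{thm}\label{thm:C}
Under Assumption \ref{A}, $\tilde u_n$ has property {\rm(T)}, and
\[
\tilde u_n=2\sigma_0^2\Delta_{a,n}+o_p(1)\cil N_{q+1}(0,2\sigma_0^2I_{q+1}).
\]
Moreover, uniformly in $\nu\in\overline\Theta_\nu$,
\begin{equation}\label{chexp}
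c_h(\nu)=1-(\nu-1)h\log n+O(h).
\end{equation}
Hence, for $\nu_0\ne1$, we have $\sqrt N(\tilde\sigma_n-\sigma_0)\cil N(0,2\sigma_0^2)$ if and only if $T(\log n)^2/n\to0$.
\end{thm}

In particular the trend estimator needs neither thinning nor correction. The theorem also covers bounded $T$.

\subsection{Covariate process}\label{sec:cov}

\emph{Exogenous covariates.} If $X$ is independent of $J$, take the filtration generated by the whole path of $X$ and the past of $J$. Let $S_n=\sum_jx_j^{\otimes2}$, and let $R_n=S_n^{1/2}$ when $S_n$ is invertible and $R_n=I_q$ otherwise. Then (P) reduces to
\begin{equation}\label{lev}
\lambda_{\min}(S_n)\cip\infty,\qquad \max_jx_j^\top S_n^{-1}x_j\cip0 .
\end{equation}
Neither smoothness nor ergodicity is required. For $T\ge1$, examples include a polynomial trend, a Wiener process and an integrated Wiener process.

\emph{The covariates of \cite{MMU}.} Assumption 2.1 of \cite{MMU}, read with $B_n=T_n$, provides a process $X'$ bounded in every $L^K$ with the following properties. First,
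\[
\max_j\big(\|x_j-X'_{t_{j-1}}\|_K+\|X'_{t_j}-X'_{t_{j-1}}\|_K\big)=O(h^c).
\]
Second, for every polynomial $f$, the average $N^{-1}\sum_jf(X'_{t_{j-1}})$ converges to a constant at rate $N^{-c}$ in every $L^K$. For $f(x)=x^{\otimes2}$ the limit is a positive definite $S_0$.

For the lagged regressors it follows that
\[
\frac1N\sum_jw_j^{\otimes2}-S_0,\qquad \frac1N\sum_j|w_j|^4-\text{const},\qquad \frac1N\sum_j|x_j-w_j|^2
\]
are $O(h^c+N^{-c})$ in every $L^K$. The fourth-moment average controls both $\max_j|\bar w_j|$ and the truncated sums. So (L) holds, whatever the growth of $T$. If $T=O(n^{p})$ for some $p$, Markov's inequality also gives, for $M$ large,
\begin{equation}\label{bad}
P[G_n'(M)^c]=O(N^{-L})\quad\text{for all }L>0 .
\end{equation}
We have not used the last condition of \cite[Assumption 2.1.2]{MMU}, which limits the correlation between $\Delta_jX$ and $\Delta_jJ$ in terms of $N$. Nor have we used the identifiability condition of \cite[Theorem 2.2]{MMU}.

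\emph{Feedback.} Let $X_t=\int_0^tf(Y_s)ds$ with $f$ bounded and Lipschitz. Then $x_j$ is bounded, and the oscillation of $f(Y)$ on $[t_{j-2},t_j]$ tends to zero in $L^2$, uniformly in $j$. Thus (L) holds for any $\nu_0>0$ as soon as $T^{-1}\int_0^Tf(Y_s)^{\otimes2}ds\cip S_0>0$.

\section{Estimation of the degrees of freedom}\label{sec:3}

\subsection{Construction and asymptotics}

By Grosswald's formula \cite{Gro} (see also \cite{HL}),
\begin{equation}\label{thorin}
-\log\varphi_\nu(u)=\int_0^\infty\log\Big(1+\frac{u^2}{y^2}\Big)\frac{dy}{A_\nu(y)},\qquad
A_\nu(y)=\frac{\pi^2y}2\big\{\mathsf J_{\nu/2}(y)^2+\mathsf Y_{\nu/2}(y)^2\big\},
\end{equation}
where $\mathsf J$ and $\mathsf Y$ are the Bessel functions of the first and second kind. Equivalently, $J$ is a symmetric pure-jump process with L\'evy density
\[
g_\nu(z)=\frac1{|z|}\int_0^\infty e^{-|z|y}\frac{dy}{A_\nu(y)} .
\]
Define, with $k_\nu(0)=0$,
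\[
k_\nu(z)=-\p_\nu\log g_\nu(z),\qquad \bar k_h(\nu)=E_\nu[k_\nu(J_h)],\qquad
\cI(\nu)=\int_\R k_\nu(z)^2g_\nu(z)\,dz .
\]
Lemma \ref{lem:k} shows that $0<\cI(\nu)<\infty$ and that $k_\nu(z)>0$ for $z\ne0$. This positivity will identify $\nu_0$ globally. Our estimating function is
\[
\GG_n(\nu)=\frac1T\sum_j\Big\{k_\nu\Big(\frac{c_h(\nu)}{\tilde\sigma_n}(\Delta_jY-\tilde\mu_n\cdot\Delta_jX)\Big)-\bar k_h(\nu)\Big\}.
\]
Let $\hat\nu_n$ be any measurable minimizer of $|\GG_n|$ over $\overline\Theta_\nu$. Put
\[
\hat u_{\nu,n}=\sqrt T(\hat\nu_n-\nu_0),\qquad
\Delta_{\nu,n}=-\frac1{\sqrt T}\sum_j\{k_{\nu_0}(\Delta_jJ)-\bar k_h(\nu_0)\}.
\]

\begin{thm}\label{thm:nu}
Under Assumption \ref{A}, $\hat u_{\nu,n}$ has property {\rm(T)}. If $T\to\infty$, then
\[
\hat u_{\nu,n}=\cI(\nu_0)^{-1}\Delta_{\nu,n}+o_p(1)\cil N(0,\cI(\nu_0)^{-1}).
\]
\end{thm}

\begin{rem}\label{rem:comp}
The density of $J_h$ is never needed. We show in Section \ref{pf:pre} that
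\begin{equation}\label{kbar}
\bar k_h(\nu)=\int_0^\infty\{1-\varphi_\nu(u)^h\}\varpi_\nu(u)\,du,\qquad
\varpi_\nu(u)=\frac2{\pi u}\int_0^\infty\p_zk_\nu(z)\sin(uz)\,dz,
\end{equation}
the last integral being improper. The functions $k_\nu$ and $\varpi_\nu$ depend neither on $h$ nor on the data. The step size enters only through the two integrals against $\varphi_\nu^h$ in \eqref{ch} and \eqref{kbar}.
\end{rem}

\subsection{Joint asymptotic normality}

Our final estimator is
\[
\hat\theta_n=(\tilde\mu_n,\hat\sigma_n,\hat\nu_n),\qquad \hat\sigma_n=\tilde\sigma_n/c_h(\hat\nu_n).
\]
Put $D_n=\diag(R_n,\sqrt N,\sqrt T)$, $\hat u_n=D_n(\hat\theta_n-\theta_0)$, $\Delta_n=(\Delta_{a,n},\Delta_{\nu,n})$ and
\[
\Gamma_0=\diag\Big(\frac1{2\sigma_0^2}I_{q+1},\ \cI(\nu_0)\Big).
\]

\begin{thm}\label{thm:joint}
Under Assumption \ref{A}, $\hat u_n$ has property {\rm(T)}, and its first $q+1$ components equal $\tilde u_n+o_p(1)$. If $T\to\infty$, at any speed, then
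\[
\hat u_n=\Gamma_0^{-1}\Delta_n+o_p(1)\cil N_{q+2}(0,\Gamma_0^{-1}).
\]
\end{thm}

\begin{cor}\label{cor:mom}
Let $T\to\infty$, and suppose that either
\begin{itemize}
\item[\rm(a)] $X$ and $R_n$ are non-random and {\rm(P)} holds; or
\item[\rm(b)] Assumption 2.1 of \cite{MMU} holds with $B_n=T_n=O(n^p)$ for some $p>0$, and the lagged regressors are used.
\end{itemize}
Then $\sup_n\sup_{r>0}r^LP[|\hat u_n|>r]<\infty$ for every $L>0$. All moments of $\hat u_n$ converge to those of $N_{q+2}(0,\Gamma_0^{-1})$.
\end{cor}

\begin{proof}
Each $\hat u_n$ is bounded, so only large $n$ matter. In case (a), use \eqref{TP} with $2c/\kappa^2\ge L$; the event $G_n(\kappa)$ is sure for large $n$. In case (b), combine \eqref{TL} and \eqref{bad} with $|\hat u_n|\lesssim\sqrt N$.
\end{proof}

\subsection{Asymptotic efficiency}

Here $X$ is independent of $J$ and its law does not depend on $\theta$. Let $P^n_\theta$ be the law of the sample, and let $\theta_n(u)=\theta_0+D_n^{-1}u$.

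\begin{thm}\label{thm:LAN}
{\rm(i)} Suppose that {\rm(P)} holds with non-random $R_n$ and that $T\to\infty$. For every $u_n\to u$ in $\R^{q+2}$,
\begin{equation}\label{LAN}
\log\frac{dP^n_{\theta_n(u_n)}}{dP^n_{\theta_0}}=u\cdot\Delta_n-\frac12u^\top\Gamma_0u+o_p(1),\qquad \Delta_n\cil N_{q+2}(0,\Gamma_0).
\end{equation}
Hence, for all estimators $\theta_n^*$ and every continuous bowl-shaped loss $l$ of polynomial growth,
\[
\lim_{A\to\infty}\liminf_n\sup_{|u|\le A}E_{\theta_n(u)}\big[l\big(D_n(\theta^*_n-\theta_n(u))\big)\big]\ge\int l\,dN_{q+2}(0,\Gamma_0^{-1}).
\]
The estimator $\hat\theta_n$ is regular. It attains this bound for bounded $l$, and for all such $l$ if $X$ is non-random.

{\rm(ii)} If $T\not\to\infty$, no estimator of $\nu$ is consistent on $\Theta$.

{\rm(iii)} Let $X$ be non-random, $\lambda_{\min}(S_n)\to\infty$ and $R_n=S_n^{1/2}$. If the second condition in \eqref{lev} fails, then LAN with norming $D_n$ fails.
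\end{thm}

Thus $\sqrt T$ is the optimal rate for $\nu$, and not knowing $(\mu,\sigma)$ costs nothing asymptotically. The estimator of $\nu$ in \cite{MMU} has asymptotic variance $1/\cI_1(\nu_0)$, where
\[
\cI_1(\nu)=\sum_{i\ge0}\frac{(-1)^i}{(\nu+i)^2}
\]
is the Fisher information for $\nu$ in $J_1$.

\begin{prop}\label{prop:info}
We have $\cI(\nu)>\cI_1(\nu)$ for all $\nu>0$, and $\cI(\nu)/\cI_1(\nu)\ge(\nu-4)/6$ for $\nu>4$. Moreover, $\cI(1)=\pi^2/8$ and $\cI_1(1)=\pi^2/12$.
\end{prop}

\section{Proofs}

\subsection{Preliminary estimates}\label{pf:pre}

In this subsection $h$ is small, and all estimates are uniform for degrees of freedom in a compact interval $[\nu_-,\nu_+]\subset(0,\infty)$. Put $\ell(z)=\log(1+|z|)$ and $\gamma=(1\wedge\nu_-)/2$.

\begin{lem}\label{lem:k}
We have $g_\nu(z)\asymp z^{-2}$ on $(0,1]$ and $g_\nu(z)\asymp z^{-1-\nu}$ on $[1,\infty)$. For $z>0$,
\[
0<k_\nu(z)\lesssim\ell(z),\qquad|\p_\nu k_\nu(z)|\lesssim\ell(z),\qquad|\p_zk_\nu(z)|\lesssim(1+z)^{-1},
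\]
and $|\p_z^2k_\nu(z)|\lesssim z^{-2}$ for $z\ge1$. Consequently, for $x,z\in\R$ and $\rho$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{klip}
|k_\nu(x+z)-k_\nu(x)|\lesssim\ell(z),\qquad|k_\nu(\rho x)-k_\nu(x)|\lesssim|\rho-1|(1\wedge|x|).
\end{equation}
\end{lem}

\begin{proof}
Nicholson's formula \cite[\S10.9]{DLMF} states that
\[
\mathsf J_{\nu/2}(y)^2+\mathsf Y_{\nu/2}(y)^2=\frac8{\pi^2}\int_0^\infty K_0(2y\sinh\tau)\cosh(\nu\tau)\,d\tau .
\]
Substituting $v=2y\sinh\tau$ gives
\[
A_\nu(y)=2\int_0^\infty K_0(v)\frac{\cosh\nu\tau}{\cosh\tau}\,dv .
\]
Since $e^\tau\asymp1+v/y$, the integrand is $\asymp K_0(v)(1+v/y)^{\nu-1}$. Let $\langle\cdot\rangle$ denote the mean under the probability density proportional to the integrand, and let $\beta=\p_\nu\log A_\nu(y)$. Then
\[
\beta=\langle\tau\tanh\nu\tau\rangle>0,\qquad
\p_\nu\beta=\langle\tau^2\rangle-\beta^2=\var(\tau\tanh\nu\tau)+\langle\tau^2/\cosh^2\nu\tau\rangle .
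\]
Recall that $K_0$ has a logarithmic singularity at zero and decays exponentially. For $y\ge1$, the inequality $\tau\le v/(2y)$ gives
\begin{equation}\label{large}
A_\nu(y)\asymp1,\qquad\beta+|\p_\nu\beta|\lesssim\langle\tau^2\rangle\lesssim y^{-2}.
\end{equation}
For $y\le1$, we have $\tau\tanh\nu\tau=\log(1/y)+\log(y+v)+O(1)$. Also $\int K_0(v)(y+v)^{\nu-1}dv\asymp1$, and this integral stays bounded when the factor $\log^2(y+v)$ is inserted. Hence
\begin{equation}\label{small}
A_\nu(y)\asymp y^{1-\nu},\qquad\beta=\log(1/y)+O(1),\qquad|\p_\nu\beta|\lesssim1 .
\end{equation}
The bounds on $A_\nu$ give those on $g_\nu$.

Now let $Q_z(dy)=e^{-zy}dy/\{zg_\nu(z)A_\nu(y)\}$, a probability measure. Differentiation under the integral gives
\[
k_\nu(z)=Q_z[\beta]>0,\qquad\p_\nu k_\nu(z)=Q_z[\p_\nu\beta]-\var_{Q_z}(\beta),\qquad\p_zk_\nu(z)=-\cov_{Q_z}(\beta,y),
\]
and $\p_z^2k_\nu(z)$ is the joint central moment of $(\beta,y,y)$ under $Q_z$.

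If $z\le1$, then $Q_z(dy)\lesssim ze^{-zy}dy/A_\nu(y)$. By \eqref{large} and \eqref{small}, $(\beta+\beta^2+|\p_\nu\beta|)/A_\nu$ is integrable and $y\beta/A_\nu$ is bounded. So $k_\nu+|\p_\nu k_\nu|\lesssim z$, $Q_z[y\beta]\lesssim1$ and $Q_z[y]\lesssim1/z$. Thus $|\p_zk_\nu|\lesssim1$.

If $z\ge1$, the variable $t=zy$ has $Q_z$-density $\lesssim t^{\nu-1}(1+t)e^{-t}$. Moreover $|\beta-\log z|\lesssim1+|\log t|$ and $|\p_\nu\beta|\lesssim1$. So $k_\nu=\log z+O(1)$, $\p_\nu k_\nu=O(1)$ and $\p_z^ik_\nu=O(z^{-i})$ for $i=1,2$.

Finally, $k_\nu$ is even and continuous, and \eqref{klip} follows by integrating $\p_zk_\nu$.
\end{proof}

Let $f_{h,\nu}$ and $\varphi_{h,\nu}(u)=\varphi_\nu(u/h)^h$ be the density and the characteristic function of $\epsilon_1$.

\begin{lem}\label{lem:small}
\begin{itemize}
\item[\rm(a)] $E_\nu[\ell(J_h)]\lesssim h\log n$, and $E_\nu[\ell(J_h)^p]\le hC^pp!$ for integers $p\ge2$. Also $P_\nu[|\epsilon_1|>x]\lesssim x^{-\gamma}$ for $x\ge1$.
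\item[\rm(b)] $\varphi_{h,\nu}(u)\lesssim e^{-|u|/2}$. As $h\to0$, $f_{h,\nu}\to\phi_1$ uniformly and in $L^1$, and $f_{h,\nu}'\to\phi_1'$ uniformly.
\item[\rm(c)] The expansion \eqref{chexp} holds, and $|\p_\nu c_h(\nu)|\lesssim h\log n$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Remove the jumps larger than $x$ and apply Chebyshev's inequality to the symmetric remainder. This gives
\[
P_\nu[|J_h|>x]\le h\int(1\wedge z^2/x^2)g_\nu(z)\,dz ,
\]
which is $\lesssim h/x$ for $x\le1$ and $\lesssim hx^{-\gamma}$ for $x\ge1$. The claims follow by integrating and by rescaling.

(b) By \eqref{cf} and $K_{\nu/2}(u)\sim\sqrt{\pi/(2u)}e^{-u}$, we have $\log\varphi_\nu(u)=-|u|+\frac{\nu-1}2\ell(u)+O(1)$ uniformly in $u$. Thus, for $u>0$,
\[
\varphi_{h,\nu}(u)=e^{-u+r(u)},\qquad r(u)=\tfrac{\nu-1}2h\,\ell(u/h)+O(h).
\]
Since $h\ell(u/h)\le\sqrt{hu}$, we have $r(u)\to0$ and $e^{|r(u)|}\lesssim e^{u/2}$. Fourier inversion and the tail bound in (a) give (b).

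(c) We have $\ell(u/h)=\log n+O(1+|\log u|)$ and $|e^r-1-r|\le r^2e^{|r|}$. Therefore, uniformly in $c\in[1/2,2]$,
\[
\Phi_h(c,\nu)=\frac c{1+c}\Big(1+\frac{\nu-1}2h\log n\Big)+O(h).
\]
As $\Phi_h$ increases in $c$, this proves \eqref{chexp}. By Lemma \ref{lem:k},
\[
|\p_\nu\log\varphi_\nu(u)|=\int(1-\cos uz)k_\nu(z)g_\nu(z)\,dz\lesssim\log(2+|u|),
\]
so $|\p_\nu\Phi_h|\lesssim h\log n$. By (b), $\p_c\Phi_h=E_\nu[2c\epsilon_1^2/(c^2+\epsilon_1^2)^2]$ is bounded away from zero on $[1/2,2]$. The implicit function theorem completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{kbar}]
Since $\p_zk_\nu\in L^2(0,\infty)$, we have $u\varpi_\nu(u)\in L^2(0,\infty)$. Parseval's identity for the sine transforms of $\p_zk_\nu$ and $I_{[0,|z|]}$ gives $k_\nu(z)=\int_0^\infty(1-\cos uz)\varpi_\nu(u)du$. For $u\le1$, split the integral defining $\varpi_\nu(u)$ at $z=1/u$ and integrate the tail by parts; Lemma \ref{lem:k} yields $|u\varpi_\nu(u)|\lesssim1$. Hence $\int(1-\cos uz)|\varpi_\nu(u)|du\lesssim1+\ell(z)$, and Fubini's theorem applies.
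\end{proof}

Under $P_\nu$ and for $f\in L^2(g_\nu)$, let $\cM_t(f)$ be the integral of $f$ against the compensated jump measure of $J$ on $[0,t]$. Put $\Lambda(\nu',\nu)=\int k_{\nu'}k_\nu g_\nu\,dz$. By Lemma \ref{lem:k}, $\Lambda$ is continuous and strictly positive, and $\Lambda(\nu,\nu)=\cI(\nu)$.

\begin{lem}\label{lem:gir}
The following hold, with norms taken in $L^2(P_\nu)$.
\begin{itemize}
\item[\rm(a)] For small $|\delta|$, the law of $(J_s)_{s\le t}$ under $P_{\nu+\delta}$ has a density $\cL_t$ with respect to its law under $P_\nu$, and
\[
\|\cL_t\|^2\le e^{C\delta^2t},\qquad\|\cL_h-1+\delta\cM_h(k_\nu)\|\lesssim\delta^2\sqrt h .
\]
\item[\rm(b)] $\|k_{\nu'}(J_h)-E_\nu[k_{\nu'}(J_h)]-\cM_h(k_{\nu'})\|=o(\sqrt h)$.
\item[\rm(c)] $-\p_\nu E_\nu[k_{\nu'}(J_h)]=h\{\Lambda(\nu',\nu)+o(1)\}$ and $\var_\nu[k_\nu(J_h)]=h\{\cI(\nu)+o(1)\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $f=g_{\nu+\delta}/g_\nu-1=\exp(-\int_\nu^{\nu+\delta}k_s\,ds)-1$. Lemma \ref{lem:k} gives
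\[
|f+\delta k_\nu|\lesssim\delta^2(\ell+\ell^2)e^{C|\delta|\ell},
\]
so $f=-\delta k_\nu+O(\delta^2)$ in $L^2(g_\nu)$. Both processes are symmetric and pure-jump, with $f>-1$ and $f\in L^2(g_\nu)$. By \cite[Theorems 33.1 and 33.2]{Sato} their laws on $[0,t]$ are equivalent, and $\cL$ is the stochastic exponential of $\cM(f)$. With $x=t\int f^2g_\nu\,dz$, the It\^o isometry gives $\|\cL_t\|^2=e^x$ and $\|\cL_t-1-\cM_t(f)\|^2=e^x-1-x$. This proves (a).

(b) For a square-integrable functional $F$ of the jump measure on $[0,h]$, the Poincar\'e inequality \cite[Chapter 18]{LP} states that
\[
\var_\nu[F]\le\int_0^h\!\!\int E_\nu[(D_{s,z}F)^2]g_\nu(z)\,dz\,ds ,
\]
where $D_{s,z}F$ is the change in $F$ caused by adding a jump $z$ at time $s$. For $F=k_{\nu'}(J_h)-\cM_h(k_{\nu'})$, \eqref{klip} gives
\[
|D_{s,z}F|=|k_{\nu'}(J_h+z)-k_{\nu'}(J_h)-k_{\nu'}(z)|\lesssim\ell(J_h)\wedge\ell(z).
\]
Thus $\var_\nu[F]\lesssim hE_\nu[\ell(J_h)^{1/2}]\int\ell^{3/2}g_\nu\,dz=o(h)$.

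(c) By (a), $-\p_\nu E_\nu[k_{\nu'}(J_h)]=E_\nu[k_{\nu'}(J_h)\cM_h(k_\nu)]$. Both claims now follow from (b) and the isometry.
\end{proof}

We next record the central limit theorem used below. Write $\Delta_n=\sum_j\zeta_j$, where
\[
\zeta_j=\Big(\sigma_0^{-1}W_j\psi(\eta_j),\ -T^{-1/2}\{k_{\nu_0}(\Delta_jJ)-\bar k_h(\nu_0)\}\Big).
\]

\begin{lem}\label{lem:clt}
Under Assumption \ref{A}, $\Delta_{a,n}\cil N_{q+1}(0,I_{q+1}/(2\sigma_0^2))$. If $T\to\infty$, then
\[
\sum_jE[\zeta_j^{\otimes2}|\mathcal F_{t_{j-1}}]\cip\Gamma_0,\qquad\sum_jE[|\zeta_j|^4|\mathcal F_{t_{j-1}}]\cip0,\qquad\Delta_n\cil N_{q+2}(0,\Gamma_0).
\]
\end{lem}

\begin{proof}
In both cases of Assumption \ref{A}, the $W_j$ are predictable and
\begin{equation}\label{W}
\sum_jW_jW_j^\top\cip I_{q+1},\qquad\max_j|W_j|\cip0 .
\end{equation}
By \eqref{psi}, the $\zeta_j$ are conditionally centered. By Lemma \ref{lem:small}, $E[\psi(\eta_1)^{\otimes2}]\to\int\psi^{\otimes2}\phi_1\,dy=\frac12I_2$. Together with Lemma \ref{lem:gir}(c), this identifies the diagonal blocks. Since $\psi$ is bounded, the off-diagonal block is at most
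\[
CT^{-1/2}E[\ell(J_h)]\sum_j|W_j|=O_p(\sqrt h\log n).
\]
The conditional fourth moments of the two components sum to at most $C\sum_j|W_j|^4$ and $C/T$. The martingale central limit theorem \cite[Corollary 3.1]{HH} applies, after predictably stopping before $\sum_{i\le j}|W_i|^2$ exceeds $q+2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}\label{pf:C}

For $m\in\R$ and $s>0$ put
\[
b(y;m,s)=\log\frac{s^2+(y-m)^2}{s(1+y^2)},\qquad\omega(m,s)=\log\frac{(1+s)^2+m^2}{4s}.
\]
Thus $-b$ is a Cauchy log-likelihood ratio and $\omega$ is the corresponding Kullback--Leibler divergence. The next lemma controls the Cauchy-approximation error \emph{relative to} $\omega$. This is why the error does not accumulate with $N$.

\begin{lem}\label{lem:exp}
There is $\lambda\in(0,1]$ such that, for all small $h$, all $\nu_0\in\Theta_\nu$ and all $(m,s)$,
\[
E\big[\exp\big\{\lambda\big(\tfrac23\omega(m,s)-b(\eta_1;m,s)\big)\big\}\big]\le1 .
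\]
\end{lem}

\begin{proof}
Write $\eta_1=\tan(\alpha/2)$. By \eqref{psi}, $E[\cos\alpha]=E[\sin\alpha]=0$. Define $d\ge0$ by $\cosh d=(1+s^2+m^2)/(2s)$, and let $t=\tanh d$. Then
\[
e^{b}=\cosh d+\frac{s^2+m^2-1}{2s}\cos\alpha-\frac ms\sin\alpha=(1+t\chi)\cosh d ,
\]
where $\chi=\cos(\alpha-\alpha_0)$ for some $\alpha_0=\alpha_0(m,s)$. In particular $E[\chi]=0$. Also $\omega=2\log\cosh(d/2)\ge\tanh^2(d/2)\ge t^2/4$.

Let $\Xi=1+|\log(1+\chi)|$. The power series of the logarithm for $\chi<0$, and elementary bounds for $\chi\ge0$, give
\begin{equation}\label{Xi}
|\log(1+t\chi)|\le t\,\Xi,\qquad0\le t\chi-\log(1+t\chi)\le t^2\Xi .
\end{equation}
By Lemma \ref{lem:small}(a) and (b), $\alpha$ falls in an arc of length $\varepsilon\le1$ with probability $\lesssim x^{-\gamma}+x^2\varepsilon$ for every $x\ge1$. Take $x=\varepsilon^{-1/4}$. Since $\{1+\chi\le\varepsilon\}$ is an arc of length $O(\sqrt\varepsilon)$, we get $P[\Xi>r]\lesssim e^{-cr}$, uniformly in $h$, $\nu_0$ and $\alpha_0$.

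If $\eta_1$ were standard Cauchy, $\alpha$ would be uniform. Then $\chi$ would again have mean zero, and $b$ would have mean $\log\{(1+\cosh d)/2\}=\omega$. The linear term $t\chi$ therefore drops out when the two laws are compared. By \eqref{Xi}, the Cauchy--Schwarz inequality and the $L^1$-convergence of the density of $\eta_1$ to $\phi_1$,
\[
|E[b]-\omega|\le o(1)\,t^2\le o(1)\,\omega
\]
uniformly in $(m,s)$. Next, $|b-E[b]|\le t(\Xi+E[\Xi])$, so $\log E[e^{-\lambda(b-E[b])}]\le C\lambda^2t^2$ for small $\lambda$. The logarithm of the expectation in the lemma is thus at most $\lambda\omega\{-\frac13+o(1)+C\lambda\}$. This is non-positive for small $\lambda$ and $h$.
\end{proof}

Fix $\kappa_0=\sqrt{\lambda/(6q)}$. For $(v,s)\in\R^q\times(0,\infty)$ put $m_j=v\cdot\bar w_j$ and
\[
\cK(v,s)=\sum_j\omega(m_j,s),\qquad F(v,s)=\frac13\cK(v,s)-\sum_jb(\eta_j;m_j,s),\qquad Z=\sup_{v,s}F(v,s).
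\]
Note that $Z\ge F(0,1)=0$. On $G_n(\kappa)$ we have $m_j^2\le\kappa^2|v|^2$ and $\sum_jm_j^2\ge|v|^2/2$. Concavity of $x\mapsto\log(1+x)$ then gives
\begin{equation}\label{Klow}
\cK(v,s)\ge\underline\cK_\kappa(v,s):=N\log\frac{(1+s)^2}{4s}+\frac1{2\kappa^2}\log\Big(1+\frac{\kappa^2|v|^2}{(1+s)^2}\Big).
\end{equation}

\begin{lem}\label{lem:Z}
For all large $n$, $E[e^{\lambda Z};G_n(\kappa_0)]\le C$.
\end{lem}

\begin{proof}
As functions of $(x,\varrho)$, both $b(y;m_0+s_0x,s_0e^\varrho)$ and $\omega(m_0+s_0x,s_0e^\varrho)$ have the form
\[
\log\{(A+e^\varrho)^2+(B+x)^2\}-\varrho+\text{const},\qquad A\ge0,\ B\in\R .
\]
Their second derivatives are bounded by an absolute constant on $\R\times[-1,1]$. Fix $(v_0,s_0)$. On $G_n(\kappa_0)$, the map $(p,t)\mapsto F(v_0+s_0p,s_0e^{t/\sqrt N})$ therefore has Hessian bounded by $C$ on the unit ball of $\R^{q+1}$.

The linear Taylor term at the origin has mean zero on this ball. So the mean of the map is at least $F(v_0,s_0)-C$. Apply Jensen's inequality, change variables using $dp\,dt\le e^q\sqrt Ns^{-q-1}dv\,ds$, and take the supremum over $(v_0,s_0)$. On $G_n(\kappa_0)$ we obtain
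\begin{equation}\label{supint}
e^{\lambda Z}\le C\sqrt N\int_0^\infty\!\!\int_{\R^q}e^{\lambda F(v,s)}\frac{dv\,ds}{s^{q+1}} .
\end{equation}

For fixed $(v,s)$ the $m_j$ are predictable. Successive conditioning and Lemma \ref{lem:exp} give $E[e^{\lambda(F+\cK/3)}]\le1$. By \eqref{Klow},
\[
E[e^{\lambda F(v,s)};G_n(\kappa_0)]\le\Big(\frac{(1+s)^2}{4s}\Big)^{-\lambda N/3}\Big(1+\frac{\kappa_0^2|v|^2}{(1+s)^2}\Big)^{-q}.
\]
Insert this in \eqref{supint}, integrate in $v$ and put $s=e^\varrho$. The result is
\[
E[e^{\lambda Z};G_n(\kappa_0)]\le C\sqrt N\int_\R(1+e^{-\varrho})^q\cosh(\varrho/2)^{-2\lambda N/3}d\varrho .
\]
This is bounded for large $N$, because $1+e^{-\varrho}\le4\cosh^2(\varrho/2)$ and $\int\cosh(\varrho/2)^{-x}d\varrho\lesssim x^{-1/2}$ for $x\ge1$.
\end{proof}

\paragraph{Tail estimates.}
Give $a=(\mu,\sigma)$ the coordinates $v=R_n(\mu-\mu_0)/\sigma_*$ and $s=\sigma/\sigma_*$, and put $u=(v,\sqrt N(s-1))$. From now on $s$ stays in a fixed compact subset of $(0,\infty)$. If $\mu'$ has coordinate $v'$ and $e_j=v'\cdot(\bar x_j-\bar w_j)$, then
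\[
\HH_n(a;\mu')-\HH_n((\mu_0,\sigma_*);\mu')=-\sum_jb(\eta_j-e_j;m_j,s).
\]
The derivative $\p_yb=s^{-1}\psi_1((y-m)/s)-\psi_1(y)$ satisfies
\[
\sup_y|\p_yb(y;m,s)|\lesssim(1\wedge|m|)+|s-1|\lesssim\omega(m,s)^{1/2}.
\]
For large $n$ we have $\sigma_*\in\Theta_\sigma$. At a maximizer of $\HH_n(\cdot\,;\mu')$, the Cauchy--Schwarz inequality thus gives
\[
0\ge\sum_jb(\eta_j-e_j;m_j,s)\ge\tfrac13\cK-Z-C|e|\cK^{1/2},\qquad|e|^2=\sum_je_j^2 .
\]
It follows that
\begin{equation}\label{basic}
\cK^{1/2}\le\sqrt{3Z}+C|e| .
\end{equation}

In case (P), $e=0$ and $\tilde u_n=\sigma_*u$. On $G_n(\kappa)\subset G_n(\kappa_0)$, \eqref{Klow} and \eqref{basic} yield
\[
3Z\ge\underline\cK_\kappa\ge c\kappa^{-2}\log(1+\kappa^2|\tilde u_n|^2).
\]
Lemma \ref{lem:Z} and Markov's inequality prove \eqref{TP}.

In case (L), we work on $G_n'(M)$ and let constants depend on $M$ and $S_0$. If $|w_j|\le M$, then $|m_j|\le C$ because $\Theta_\mu$ is bounded. These indices contribute at least $|v|^2/4$ to $\sum_jm_j^2$. Hence $\cK\ge c|u|^2$ on the whole parameter set. Choose $\delta_M$ so small that \eqref{basic} gives, for the coordinates $u^{(i)}=(v^{(i)},\sqrt N(s^{(i)}-1))$ of the iterates,
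\[
|u^{(i)}|\le C\sqrt Z+\tfrac12|v^{(i-1)}| .
\]
Since $|v^{(0)}|\lesssim\sqrt N$, we get $|u^{(i)}|\lesssim1+\sqrt Z$ for $i=i_n-1$ and $i=i_n$. Lemma \ref{lem:Z} proves \eqref{TL}. It also shows that $v^{(i_n-1)}$ is tight, so $|e|=o_p(1)$ in the last iteration.

\paragraph{Asymptotic normality.}
In both cases $\tilde u_n=O_p(1)$, $|e|=o_p(1)$ and $|R_n^{-1}|=o_p(1)$. With probability tending to one the maximizer is interior, and its coordinates satisfy
\[
\sum_jW_j\psi\Big(\frac{\eta_j-e_j-m_j}s\Big)=0,\qquad(m_j,s-1)^\top=W_j^\top\tilde u_n/\sigma_* .
\]
Deleting the $e_j$ changes the sum by at most $C|e|(\sum_j|W_j|^2)^{1/2}=o_p(1)$. The second derivatives of $(m,s)\mapsto\psi((y-m)/s)$ are bounded uniformly in $y$. Let $B(y)=\psi'(y)(1,y)$, a bounded $2\times2$ matrix. Taylor's formula gives
\[
\sum_jW_j\psi(\eta_j)=\Big\{\sum_jW_jB(\eta_j)W_j^\top\Big\}\frac{\tilde u_n}{\sigma_*}+O_p\Big(\sum_j|W_j|^3\Big)+o_p(1).
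\]
We have $E[B(\eta_1)]\to\int B\phi_1\,dy=\frac12I_2$. The centered part of the matrix in braces has predictable variation $\lesssim\sum_j|W_j|^4=o_p(1)$. By Lenglart's inequality and \eqref{W}, the matrix tends to $\frac12I_{q+1}$ in probability. Hence $\tilde u_n=2\sigma_0^2\Delta_{a,n}+o_p(1)$, and Lemma \ref{lem:clt} gives the limit law.

Finally, \eqref{chexp} is Lemma \ref{lem:small}(c). It shows that
\[
\sqrt N(\sigma_*-\sigma_0)=-\sigma_0\sqrt{T/n}\,\{(\nu_0-1)\log n+O(1)\},
\]
which proves the last assertion. \qed

\subsection{Proofs of Theorems \ref{thm:nu} and \ref{thm:joint}}

We compare $\GG_n$ with $U_n+d_h$, where
\[
U_n(\nu)=\frac1T\sum_j\{k_\nu(\Delta_jJ)-E[k_\nu(J_h)]\},\qquad
d_h(\nu)=\frac{E_{\nu_0}[k_\nu(J_h)]-E_\nu[k_\nu(J_h)]}h .
\]
By Lemma \ref{lem:gir}(c), uniformly on $\overline\Theta_\nu$ and for large $n$,
\begin{equation}\label{drift}
d_h(\nu)=\int_{\nu_0}^\nu\{\Lambda(\nu,t)+o(1)\}\,dt,\qquad(\nu-\nu_0)d_h(\nu)\ge c(\nu-\nu_0)^2 .
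\end{equation}

\paragraph{The stochastic term.}
If $|f|\lesssim\ell$, Lemma \ref{lem:small}(a) gives, for $|x|\le c$,
\[
\log E\big[e^{x\{f(J_h)-E[f(J_h)]\}}\big]\le\sum_{p\ge2}\frac{|x|^p}{p!}E[|f(J_h)|^p]\le Chx^2 .
\]
Take $f=k_\nu$ and $f=\p_\nu k_\nu$. We get $E[\exp(t\sqrt T|\p_\nu^iU_n(\nu)|)]\le2e^{Ct^2}$ for $i=0,1$ and $0\le t\le c\sqrt T$. Now $\sup_\nu|U_n(\nu)|\le|U_n(\nu_0)|+\int_{\Theta_\nu}|\p_\nu U_n|d\nu$. By Jensen's inequality, $U_n^*=\sqrt T\sup_\nu|U_n(\nu)|$ satisfies the same exponential bound with other constants. For any fixed $C_1$ it follows that
\begin{equation}\label{Utail}
P[U_n^*>r]\le2e^{-cr^2},\qquad0<r\le C_1\sqrt T .
\end{equation}
Also $E[T\int_{\Theta_\nu}|\p_\nu U_n|^2d\nu]\le C$. The Cauchy--Schwarz inequality then gives, uniformly in $\nu$,
\begin{equation}\label{equi}
\sqrt T|U_n(\nu)-U_n(\nu_0)|\le|\nu-\nu_0|^{1/2}O_p(1).
\end{equation}

\paragraph{The effect of the first step.}
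The argument of $k_\nu$ in $\GG_n(\nu)$ equals
\[
\rho\,\Delta_jJ-\frac{c_h(\nu)}{\tilde\sigma_n}\,h\,R_n(\tilde\mu_n-\mu_0)\cdot\bar x_j,\qquad
\rho=\frac{c_h(\nu)}{c_h(\nu_0)}\frac{\sigma_*}{\tilde\sigma_n}.
\]
Here $\rho$ lies in a fixed compact subset of $(0,\infty)$. By Lemma \ref{lem:small}(c),
\[
|\rho-1|\lesssim h\log n\,|\nu-\nu_0|+|\tilde u_n|/\sqrt N .
\]
Let $V_n=T^{-1}\sum_j(1\wedge|\Delta_jJ|)$. Since $e^x\le1+2x$ on $[0,1]$, Lemma \ref{lem:small}(a) gives $E[e^{TV_n}]\le e^{C_2T\log n}$. The event $H_n=\{V_n\le(C_2+1)\log n\}$ therefore satisfies $P[H_n^c]\le e^{-T}$.

Let $G$ denote $G_n(\kappa)$ in case (P) and $G_n'(M)$ in case (L). On $G$ we have $\sum_j|\bar x_j|\lesssim\sqrt N$. By \eqref{klip}, on $G\cap H_n$ and for all $\nu\in\overline\Theta_\nu$,
\begin{equation}\label{plug}
\sqrt T\,|\GG_n(\nu)-U_n(\nu)-d_h(\nu)|\lesssim h(\log n)^2\sqrt T|\nu-\nu_0|+\sqrt h\log n\,|\tilde u_n| .
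\end{equation}
The coefficients $h(\log n)^2$ and $\sqrt h\log n$ tend to zero whatever $T$ is.

\paragraph{Proof of Theorem \ref{thm:nu}.}
Combine $|\GG_n(\hat\nu_n)|\le|\GG_n(\nu_0)|$ with \eqref{drift} and \eqref{plug}. For large $n$ this gives
\[
|\hat u_{\nu,n}|\lesssim U_n^*+\sqrt h\log n\,|\tilde u_n|\quad\text{on }G\cap H_n .
\]
Since $|\hat u_{\nu,n}|\le C_1\sqrt T$, only $r\le C_1\sqrt T$ matters in (T). For such $r$ we have $P[H_n^c]\le e^{-cr^2}$. Property (T) follows from \eqref{Utail}, Theorem \ref{thm:C} and the inequality $e^{-cr^2}\le(1+\kappa^2r^2)^{-c/\kappa^2}$.

Now let $T\to\infty$. Then $\hat\nu_n\cip\nu_0$ and $\sup_\nu|\GG_n-d_h|\cip0$. By \eqref{drift}, the continuous function $\GG_n$ changes sign on $\overline\Theta_\nu$ with probability tending to one, in which case $\GG_n(\hat\nu_n)=0$. Hence \eqref{drift}, \eqref{equi} and \eqref{plug} yield
\[
0=\sqrt TU_n(\nu_0)+\cI(\nu_0)\hat u_{\nu,n}+o_p(1).
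\]
As $\sqrt TU_n(\nu_0)=-\Delta_{\nu,n}$, Lemma \ref{lem:clt} completes the proof. \qed

\paragraph{Proof of Theorem \ref{thm:joint}.}
We have
\[
\sqrt N(\hat\sigma_n-\sigma_0)=\frac{\sqrt N(\tilde\sigma_n-\sigma_*)}{c_h(\hat\nu_n)}+\sigma_0\sqrt N\,\frac{c_h(\nu_0)-c_h(\hat\nu_n)}{c_h(\hat\nu_n)} .
\]
By Lemma \ref{lem:small}(c), $c_h\to1$ uniformly, and the last term is at most $C\sqrt h\log n\,|\hat u_{\nu,n}|$ in absolute value. All claims follow from Theorems \ref{thm:C} and \ref{thm:nu} and Lemma \ref{lem:clt}. \qed

\subsection{Proof of Theorem \ref{thm:LAN}}

Let $\xi_\nu=\sqrt{f_{h,\nu}}$ and $\xi=\sqrt{\phi_1}$. Define unitary operators on $L^2(\R)$ by $\cU_{m,s}f(y)=s^{-1/2}f((y-m)/s)$. Write $u_n=(u_\mu,u_\sigma,u_\nu)$. Given $X$, the likelihood ratio in \eqref{LAN} is the product $\prod_j(1+r_j)^2$ of independent factors, where
\[
1+r_j=\frac{\cU_{m_j,s}\xi_{\nu_0+\delta}}{\xi_{\nu_0}}(\epsilon_j),\qquad
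m_j=\frac{u_\mu\cdot\bar x_j}{\sigma_0},\quad s=1+\frac{u_\sigma}{\sigma_0\sqrt N},\quad\delta=\frac{u_\nu}{\sqrt T}.
\]

\paragraph{Location and scale.}
By \eqref{thorin}, $x\mapsto-\log\varphi_\nu(\sqrt{2x})$ is a Bernstein function. So $\epsilon_1$ can be realized as $\sqrt V\vartheta$, with $\vartheta$ standard normal and independent of $V$. By Lemma \ref{lem:small}(b),
\[
E_\nu[V^{-2}]=\int_0^\infty x\,\varphi_{h,\nu}(\sqrt{2x})\,dx\le C .
\]
Thus $f_{h,\nu}>0$, and the variables
\[
-\frac{f_{h,\nu}'}{f_{h,\nu}}(\epsilon_1)=E_\nu[\vartheta/\sqrt V\,|\,\epsilon_1],\qquad
-\epsilon_1\frac{f_{h,\nu}'}{f_{h,\nu}}(\epsilon_1)=E_\nu[\vartheta^2\,|\,\epsilon_1]
\]
have bounded fourth moments. By Lemma \ref{lem:small}(a), $\int_{|y|>x}(1+y^2)\xi_\nu'(y)^2dy\lesssim x^{-\gamma/2}$. With Lemma \ref{lem:small}(b), this shows that $(\xi_\nu,\xi_\nu',y\xi_\nu')\to(\xi,\xi',y\xi')$ in $L^2(\R)$, uniformly in $\nu$.

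With $s_t=1+t(s-1)$ we have
\[
\cU_{m,s}\xi_\nu-\xi_\nu=-\int_0^1s_t^{-1}\cU_{tm,s_t}\big\{m\xi_\nu'+(s-1)(\tfrac12\xi_\nu+y\xi_\nu')\big\}\,dt .
\]
Note that $-\xi'=\psi_1\xi/2$ and $-(\xi/2+y\xi')=\psi_2\xi/2$. Moreover $\cU$ is strongly continuous, and $\psi(\cdot/c_h(\nu_0))\xi_{\nu_0}\to\psi\xi$ in $L^2$. So, as $(m,s,h)\to(0,1,0)$ and uniformly in $\nu$,
\begin{equation}\label{dqm1}
\big\|\cU_{m,s}\xi_\nu-\xi_\nu-\tfrac12(m,s-1)\psi(\cdot/c_h(\nu_0))\,\xi_{\nu_0}\big\|_{L^2(\R)}=o(|m|+|s-1|).
\end{equation}

\paragraph{Degrees of freedom.}
We have $(f_{h,\nu_0+\delta}/f_{h,\nu_0})(\epsilon_1)=E[\cL_h|J_h]$. Since $\delta\to0$, Lemma \ref{lem:gir}(a) and (b) show that this equals $1+A+B$, where
\[
A=-\delta\{k_{\nu_0}(J_h)-\bar k_h(\nu_0)\},\qquad\|B\|_{L^2(P)}=o(N^{-1/2}).
\]
For $x=A+B$,
\[
|\sqrt{1+x}-1-x/2|\le\tfrac12(x^2\wedge|x|)\le2A^2+|B| .
\]
By Lemma \ref{lem:small}(a), $\|A^2\|_{L^2(P)}\lesssim\delta^2\sqrt h=o(N^{-1/2})$. Therefore
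\begin{equation}\label{dqm2}
\big\|(\xi_{\nu_0+\delta}/\xi_{\nu_0})(\epsilon_1)-1-A/2\big\|_{L^2(P)}=o(N^{-1/2}).
\end{equation}

\paragraph{Proof of (i).}
Adding \eqref{dqm1}, with $\nu=\nu_0+\delta$, and \eqref{dqm2} gives
\[
\sum_jE\big[(r_j-\tfrac12u\cdot\zeta_j)^2\,\big|\,X\big]\cip0 .
\]
By Lemma \ref{lem:clt}, both $\sum_jr_j^2$ and $\sum_jE[r_j^2|X]$ tend to $\frac14u^\top\Gamma_0u$ in probability, and $\max_j|r_j|\cip0$. Also $2\sum_j(r_j-E[r_j|X])=u\cdot\Delta_n+o_p(1)$. Since $E[(1+r_j)^2|X]=1$, we have $2E[r_j|X]=-E[r_j^2|X]$. Hence
\[
2\sum_j\log(1+r_j)=2\sum_jr_j-\sum_jr_j^2+o_p(1)=u\cdot\Delta_n-\tfrac12u^\top\Gamma_0u+o_p(1),
\]
which is \eqref{LAN}.

The lower bound is H\'ajek's local asymptotic minimax theorem \cite[Section II.12]{IH}. By Theorem \ref{thm:joint} and Le Cam's third lemma, $D_n(\hat\theta_n-\theta_n(u_n))\cil N_{q+2}(0,\Gamma_0^{-1})$ under $\theta_n(u_n)$, for every convergent sequence $u_n$. This gives regularity and attainment for bounded losses. For non-random $X$, the bound \eqref{TP} is locally uniform in the true parameter. It supplies the uniform integrability needed for losses of polynomial growth.

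\paragraph{Proof of (ii).}
Take a subsequence along which $T$ is bounded, and fix a small $\delta\ne0$. By Lemma \ref{lem:gir}(a), $E[\cL_T^2]$ is bounded. So $P^n_{(\mu_0,\sigma_0,\nu_0+\delta)}$ is contiguous to $P^n_{\theta_0}$ along the subsequence. No estimator can be consistent at both points.

\paragraph{Proof of (iii).}
We have $|\bar x_j|\le1$, so along a subsequence $\bar x_{j_n}\to\bar x\ne0$ for suitable indices $j_n$. Take $u=(\bar x,0,0)$ and $m=|\bar x|^2/\sigma_0$. By Lemma \ref{lem:small}(b), the $j_n$th term of the log-likelihood ratio converges in law to $\log\{\phi_1(\epsilon-m)/\phi_1(\epsilon)\}$ with $\epsilon$ standard Cauchy. This limit is bounded and non-degenerate, and the term is independent of the others. If the whole sum had a normal limit, the sum of the other terms would be tight. The normal law would then have a bounded non-degenerate convolution factor, contradicting Cram\'er's decomposition theorem. \qed

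\subsection{Proof of Proposition \ref{prop:info}}

The proof of Lemma \ref{lem:gir}(a) applies with $h=1$. It shows that the score of $J_1$ for $\nu$ is $-E_\nu[\cM_1(k_\nu)|J_1]$. This score also equals $\text{const}-\frac12\log(1+J_1^2)$. Hence $\cI_1(\nu)\le E_\nu[\cM_1(k_\nu)^2]=\cI(\nu)$, and equality would force $\cM_1(k_\nu)=\frac12\log(1+J_1^2)+\text{const}$ almost surely. Applying $D_{s,z}$ would give, for almost every $z$,
\[
k_\nu(z)=\tfrac12\log\{1+(J_1+z)^2\}-\tfrac12\log(1+J_1^2)\quad\text{a.s.}
\]
This is impossible, since the right-hand side is non-degenerate for $z\ne0$.

For $\nu>4$, the second and fourth cumulants of $J_1$ are
\[
\int z^2g_\nu\,dz=\frac1{\nu-2},\qquad\int z^4g_\nu\,dz=\frac6{(\nu-2)^2(\nu-4)} .
\]
Differentiating the first identity gives $\int z^2k_\nu g_\nu\,dz=(\nu-2)^{-2}$. By the Cauchy--Schwarz inequality, $\cI(\nu)\ge(\nu-4)/\{6(\nu-2)^2\}$. As $\cI_1(\nu)\le\nu^{-2}$, the bound on the ratio follows.

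For $\nu=1$ we have $A_1\equiv\pi$ and $g_1(z)=1/(\pi z^2)$. The derivatives of $\mathsf J$ and $\mathsf Y$ in the order at $1/2$, and the integral representations of the sine and cosine integrals \cite[\S10.15 and \S6.7]{DLMF}, give
\[
\p_\nu\log A_\nu(y)\big|_{\nu=1}=-\mathrm{Ci}(2y)\cos2y-\Big(\mathrm{Si}(2y)-\frac\pi2\Big)\sin2y=\int_0^\infty\frac{te^{-2yt}}{1+t^2}\,dt .
\]
Since $Q_z(dy)=ze^{-zy}dy$, we obtain for $x>0$
\[
k_1(2x)=x\int_0^\infty\frac{t\,dt}{(1+t^2)(x+t)}=\frac{x(\pi/2+x\log x)}{1+x^2}.
\]
Therefore
\[
\cI(1)=\frac1\pi\int_0^\infty\frac{(\pi/2+x\log x)^2}{(1+x^2)^2}\,dx=\frac1\pi\Big(\frac{\pi^3}{16}+0+\frac{\pi^3}{16}\Big)=\frac{\pi^2}8 .
\]
The second and third terms are evaluated by the substitution $x\mapsto1/x$ and the identity $\int_0^\infty(\log x)^2(1+x^2)^{-1}dx=\pi^3/8$. Finally, $\cI_1(1)=\sum_{i\ge1}(-1)^{i-1}i^{-2}=\pi^2/12$. \qed

\end{document}
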